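# Heavy Tails for the Connectivity of Planar Gaussian Nodal Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarnak and Wigman proved that the number of boundary components of a nodal domain of a random band-limited function has a limit law $\mu$. On numerical evidence, they predicted that $\mu$ has a power-law tail in dimension two. We prove that the tail lies between two powers for a class of fields that includes the local limits of real Fubini–Study and Kostlan random plane curves. For these fields we also show that $\sum_{k\ge m}k\mu(k)\ge c/m$, so that $\mu$ has finite mean and infinite variance. For every band-limited ensemble, including the monochromatic wave, we prove that the mean of $\mu$ truncated at $m$ falls short of $2$ by at least a negative power of $m$. In particular, high moments of the empirical connectivity of random spherical harmonics diverge. No positivity of the covariance is assumed. The proofs combine Gaussian concentration with planar topology.

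## 1. Introduction

The zero set of a smooth random field cuts the plane into nodal domains. The topology of a bounded nodal domain $D$ is determined by its *connectivity* $\mathsf c(D)$, the number of its boundary components. This is one more than its number of holes. In this paper we study how often the connectivity is large.

Nazarov and Sodin [14, 15] proved a law of large numbers for the number of nodal domains. Sarnak and Wigman [18] refined it for random combinations of Laplace eigenfunctions with frequencies in $[\alpha T,T]$, where $0\le\alpha\le1$. They showed that the empirical law of the connectivity converges, as $T\to\infty$, to a probability measure $\mu$ that charges every positive integer and has mean at most $2$. The case $\alpha=0$ describes real Fubini–Study random plane curves, and $\alpha=1$ describes monochromatic waves.

Simulations by Barnett and Jin, reported in [18], suggest that $\mu(m)\approx m^{-\gamma}$, with $\gamma\approx2.057$ for $\alpha=0$ and $\gamma\approx2.149$ for $\alpha=1$. The percolation model of Bogomolny and Schmit [6] leads to the conjectured value $\gamma=187/91$; see [4, 18].

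Beliaev, Muirhead and Wigman [4] proved that $\mu$ has mean $2$ exactly when all nodal domains are bounded. Boundedness was established for positively correlated fields in [1, 3]. Effective lower bounds for atoms of the monochromatic measure were given in [7], and lower bounds for the frequency of nests in Kostlan curves in [10]. To our knowledge, no polynomial lower bound on the tail of $\mu$ has been proved for any of these ensembles.

We obtain such bounds without prescribing a nodal picture in a large region. Planar duality provides long paths of constant sign, and we show that every long path passes near many small nodal domains. Two different counting arguments then turn these small domains into holes of a single domain.

Formally, let $f$ be a centred stationary Gaussian field on $\mathbb R^2$ with covariance
$$\kappa(x)=\int e^{i\langle x,\xi\rangle}\,\nu(d\xi),$$
where $\nu$ is a rotation-invariant probability measure. Table 1 lists our assumptions.

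| Id | Assumption | Type |
|---|---|---|
| $\mathbf A_1$ | $\int e^{t\lvert\xi\rvert}\nu(d\xi)<\infty$ for all $t$ | Analyticity |
| $\mathbf A_2$ | For some $a>0$ and all $t$: $\lvert\kappa(x+iy)\rvert\le C_t(1+\lvert x\rvert)^{-a}$ when $\lvert y\rvert\le t$ | Decay rate |
| $\mathbf A_3$ | $\nu$ has a density $\varrho$ that is bounded away from zero near the origin, and $\varrho(\xi)e^{t\lvert\xi\rvert}$ is bounded for all $t$ | Low frequencies |

*Table 1. Assumptions on the field.*

The local limit of the band-limited ensemble has $\nu$ uniform on $\{\alpha\le|\xi|\le1\}$, which is the unit circle when $\alpha=1$. It satisfies $\mathbf A_1$ and, by stationary phase, $\mathbf A_2$ with $a=1/2$. It satisfies $\mathbf A_3$ when $\alpha=0$. The Bargmann–Fock field, with $\kappa(x)=e^{-|x|^2/2}$, is the local limit of the Kostlan ensemble and satisfies all three assumptions.

Let $c_{NS}$ be the mean number of bounded nodal domains per unit area, and let $c_{NS}\,\mu(k)$ be the mean number of those with connectivity $k$. For band-limited fields, $\mu$ is the measure of [18]. Throughout, $c$ and $C$ denote positive constants that depend only on $\nu$ and may change from line to line.

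**Theorem 1.1 (Power-Law Bounds and Infinite Variance).** *Suppose $\mathbf A_1$, $\mathbf A_2$ and $\mathbf A_3$ hold. Then the following statements are true for all $m\ge1$.*

1. *We have*
$$c\,m^{-C}\le\mu([m,\infty))\le 2m^{-1}.$$
2. *We have*
$$\sum_{k\ge m}k\,\mu(k)\ge \frac cm .$$
*Consequently, $\sum_k k^2\mu(k)=\infty$.*

The second result does not need low frequencies. It concerns the deficit
$$\Delta(m):=2-\sum_{k\le m}k\,\mu(k).$$

**Theorem 1.2 (Polynomial Deficit of the Truncated Mean).** *Suppose $\mathbf A_1$ and $\mathbf A_2$ hold. Then $\Delta(m)\ge c\,m^{-C}$ for all $m\ge1$. In particular, if $\mu$ has mean $2$, then some moment of $\mu$ is infinite.*

Let $\mu_T$ be the empirical connectivity law of the $\alpha$-band-limited function of [18] on the two-sphere with a smooth metric. Random spherical harmonics are included as a case of $\alpha=1$.

**Corollary 1.3 (Empirical Connectivity).** *For every $\alpha\in[0,1]$ and $m\ge1$,*
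$$\sum_{k>m}k\,\mu_T(k)\longrightarrow\Delta(m)\ge c\,m^{-C}$$
*in probability as $T\to\infty$. Hence $\sum_kk^p\mu_T(k)\to\infty$ in probability for all sufficiently large $p$. For $\alpha=0$ this holds with $p=2$.*

We add some remarks on the scope of these results and on the methods.

**$\mathcal R_1$.** Theorem 1.1 confirms the predicted polynomial decay for both ensembles of random plane curves. It does not identify the exponent or prove that one exists. If $\mu(m)=m^{-\gamma+o(1)}$, it gives $2\le\gamma\le3$.

**$\mathcal R_2$.** For $0<\alpha\le1$, Theorem 1.2 and Corollary 1.3 are unconditional. They yield a heavy tail for the limit $\mu$ itself only if all nodal domains are bounded. This is conjectured, and we do not prove it.

**$\mathcal R_3$.** The small domains come from the barrier method of [14]. We control all long paths at once with the dyadic embeddings of Sznitman [20], in the form used by Ráth [17]. The proof of Theorem 1.1(2) is a continuum relative of the pattern theorems of Kesten [9] and Madras [12].

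**$\mathcal R_4$.** The Fubini–Study covariance changes sign, so the crossing theory for positively associated models [3, 11] does not apply to it. The results of [13] need no association, but they locate the critical level and do not give the estimates at level zero that we need. We therefore include proofs of two auxiliary percolation statements, Propositions 3.6 and 3.7. The second uses Severo's uniqueness theorem [19] and Zhang's argument [8, §11.3].

*Structure of the Paper.* Section 2 collects background material. Section 3 states the intermediate results and derives the theorems from them. Section 4 contains the deterministic arguments, and Sections 5 and 6 contain the probabilistic ones. Section 7 discusses what remains open.

## 2. Background

We write $B(x,r)$ for the open disc with centre $x$ and radius $r$, and $B(r)=B(0,r)$. Assumptions $\mathbf A_1$ and $\mathbf A_2$ are in force from now on.

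### 2.1. Topological Background

By Bulinskaya's lemma [2], zero is almost surely a regular value of $f$ and of its restriction to any fixed line. The components of the zero set, called *nodal lines*, are then smooth curves, and each separates a positive domain from a negative one. Two domains are *adjacent* if they share a nodal line. Distances between domains refer to this adjacency graph.

A path is *positive* if $f>0$ on it, and *negative* if $f<0$ on it. Almost surely, a fixed square has a positive left–right crossing or a negative top–bottom crossing. By symmetry, each has probability at least $1/2$. By the Kac–Rice formula [2], the nodal length and the number of critical points have finite means per unit area. Thus $c_{NS}<\infty$, and Lemma 3.1 below gives $c_{NS}>0$.

Mark each bounded domain and each closed nodal line by the lexicographically smallest point of its closure. The *intensity* of a translation-covariant family of such objects is the mean number of marks per unit area. We use the mass transport principle: if mass is sent covariantly from one family to another, then the mean mass sent and the mean mass received per unit area agree. Covariance under a lattice of translations is enough for this.

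Call a domain *$m$-light* if it is bounded and has connectivity at most $m$. Otherwise call it *$m$-heavy*. A *flag* is a pair $(\Gamma,D)$, where $\Gamma$ is a closed nodal line and $D$ is one of the two domains next to it. A flag carries the mark of $\Gamma$.

Each closed nodal line is the outer boundary of exactly one bounded domain, so flags have intensity $2c_{NS}$. By mass transport, the flags with $D$ light have intensity $c_{NS}\sum_{k\le m}k\mu(k)$. Hence
$$c_{NS}\,\Delta(m)=\text{intensity of flags }(\Gamma,D)\text{ with }D\ m\text{-heavy}.\tag{2.1}$$

### 2.2. Probabilistic Background

Under $\mathbf A_1$, the field extends almost surely to an entire function on $\mathbb C^2$. For $z\in\mathbb R^2$, put
$$\|g\|_{z,t}:=\sup\{|g(w)|:w\in\mathbb C^2,\ |w-z|\le t\}.$$
Then $\mathbb E\|f\|_{0,t}<\infty$. The Cameron–Martin space $H$ consists of the real-valued functions
$$h(x)=\int u_h(\xi)e^{i\langle x,\xi\rangle}\,\nu(d\xi),\qquad \|h\|_H=\|u_h\|_{L^2(\nu)}.$$
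Let $W(h)$ be the centred Gaussian variable of variance $\|h\|_H^2$ associated with $h$. Shifting $f$ by $g\in H$ changes $W(h)$ by $\langle h,g\rangle_H$. We write $\Phi$ for the standard normal distribution function.

**Lemma 2.1** (see [5]). *Let $E$ be a Borel set of functions.*

1. *(Cameron–Martin formula.) For $h\in H$,*
$$\mathbb P\{f\in E\}=\mathbb E\big[\mathbf 1_E(f+h)\,e^{-W(h)-\|h\|_H^2/2}\big].$$
*By Cauchy–Schwarz, $\mathbb P\{f+h\in E\}\ge e^{-\|h\|_H^2}\,\mathbb P\{f\in E\}^2$.*
2. *(Concentration.) If $F$ is measurable and $|F(f+h)-F(f)|\le\sigma\|h\|_H$ for all $h\in H$, then*
$$\mathbb P\{\pm(F-\mathbb EF)\ge u\}\le e^{-u^2/(2\sigma^2)}.$$
3. *(Isoperimetry.) If $\mathbb P\{f\in E\}\ge\Phi(-s)$, then $f\in E+\{h:\|h\|_H\le t\}$ with probability at least $\Phi(t-s)$.*

Equip $C(\mathbb R^2)$ with the topology of locally uniform convergence. Call a subset *admissible* if it is a countable intersection of open increasing sets.

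**Lemma 2.2** (Pitt [16]). *Let $g$ be a continuous Gaussian field with nonnegative covariance. Suppose $E_1,\dots,E_J$ are all admissible, or are all complements of admissible sets. Then*
$$\mathbb P\Big\{g\in\bigcap_jE_j\Big\}\ge\prod_j\mathbb P\{g\in E_j\}.$$

Pitt's theorem is stated in finite dimensions. It passes to bounded continuous increasing functionals by interpolation on grids, and then to admissible sets by monotone limits.

**Theorem 2.3** (Severo [19, Theorem 1.1]). *Let $g$ be a centred stationary ergodic Gaussian field with $C^8$ covariance, such that $(g(0),\nabla g(0))$ is non-degenerate. Suppose its spectral measure has uniformly positive density near the origin. Then $\{g\ge0\}$ almost surely has at most one unbounded component.*

Since $\kappa(x)\to0$, our field is ergodic. So Theorem 2.3 applies under $\mathbf A_3$.

Under $\mathbf A_3$ we also fix the following objects. Take a nonzero smooth radial bump $\beta\ge0$ with small support, and take $\varepsilon>0$ such that $\varrho_1:=\varepsilon\,\beta*\beta\le\varrho/2$. We can then write
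$$f=f_1+f_2,\tag{2.2}$$
where $f_1$ and $f_2$ are independent, with spectral densities $\varrho_1$ and $\varrho-\varrho_1$. The covariance of $f_1$ is $\varepsilon\hat\beta^2\ge0$. Let $H_1$ and $H_2$ be the two Cameron–Martin spaces. Both embed contractively in $H$.

Choose $\delta>0$ such that $\varrho_1$ is bounded away from zero on $B(\delta)$. By Plancherel's theorem,
$$\|h\|_H\le\|h\|_{H_1}\le C\|h\|_{L^2}\quad\text{if $h$ is real and }\operatorname{supp}\hat h\subset B(\delta).\tag{2.3}$$
Finally, fix a Schwartz function $\chi>0$ with $\chi\ge1$ on $B(1)$ and $\operatorname{supp}\hat\chi\subset B(\delta)$. To obtain one, square a real Schwartz function with small Fourier support, convolve with a Gaussian, and multiply by a large constant.

## 3. Outline of Proof of Key Results

We state the intermediate results here and deduce the theorems from them. The first two lemmas are proved in Section 6.

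**Lemma 3.1.** *There is $r_0>0$ such that $p_0:=\mathbb P\{f(0)<-2,\ f>2\text{ on }\partial B(r_0)\}>0$.*

For a finite set $S\subset\mathbb R^2$, let
$$\Lambda_t(S):=\sup_{\|h\|_H\le1}\ \sum_{z\in S}\|h\|_{z,t}^2 .$$

**Lemma 3.2.** *For every $t>0$ there is a constant $C_t$ with the following properties.*

1. *$\Lambda_t(S)\le C_t\max_{z\in S}\sum_{z'\in S}(1+|z-z'|)^{-a}$.*
2. *Under $\mathbf A_3$, $\Lambda_t(S)\le C_t$ whenever the points of $S$ are at mutual distance at least $1$.*

Call $z$ a *pit* if $f(z)<-1$ and $f>1$ on $\partial B(z,r_0)$. The domain of a pit lies in $B(z,r_0)$.

We use an integer $M$ and parameters $L\ge\max\{M,r_0\}$ and $A\ge2$, to be fixed in Proposition 3.4. Each site $v\in\mathbb Z^2$ has a *cell* and a *ring*,
$$Q_v:=Lv+[-L/2,L/2]^2,\qquad O_v:=\partial B(Lv,2L).$$
Its *sample points* are the $M$ points $Lv+2L(\cos\frac{2\pi j}M,\sin\frac{2\pi j}M)$ of $O_v$. The site and its cell are *good* if some sample point is a pit and $\|f\|_{Lv,\,2000L}\le A$. Put
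$$K:=\lceil\log_2A\rceil,\qquad\theta:=p_0/4 .$$

**Lemma 3.3.** *Let $v$ be good, and let $z$ be a sample point of $v$ that is a pit. Then $f$ has at most $K$ zeros on $O_v$, and at most $K$ zeros on any segment from $z$ to a point of $Q_v$.*

This is proved in Section 4. Under $\mathbf A_3$, put
$$h_0(x):=b\,(|x|^2-L^2)\chi(x).$$
Then $h_0\in H$ by (2.3). We take $b$ so large that
$$h_0(0)\le-A-1,\qquad h_0\ge A+1\text{ on }O_0,\qquad h_0\ge0\text{ outside }B(L).\tag{3.1}$$
Let $h_v=h_0(\cdot-Lv)$. Given one more parameter $A'$, call $v$ and its cell *very good* if $v$ is good and $|W(h_v)|\le A'$.

Fix an integer $\lambda\ge20$ with $\lambda^a\ge4$. Let $G_n$ be the event that every path crossing the square $[-3L\lambda^n,3L\lambda^n]^2$ between two opposite sides meets at least $\theta2^n$ good cells whose sites are at mutual $\ell^\infty$-distance at least $10$.

**Proposition 3.4.** *The parameters $M,L,A,A'$ can be chosen so that the following statements are true.*

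1. *$\mathbb P(G_n)\ge1-98e^{-2^n}$ for all $n\ge0$.*
2. *Suppose $\mathbf A_3$ holds, and fix $v\in\mathbb Z^2$ and $N\ge1$. With probability at least $1-3e^{-N}$, every compact connected set that meets $Q_v$ and has diameter at least $40LN$ meets at least $\theta N/2$ very good cells.*

The proof is in Section 5. From now on the parameters are fixed. Put $r_n:=10L\lambda^n$ for $n\ge1$.

**Lemma 3.5.** *Suppose $\theta2^n>(m+1)^K$. Almost surely on $G_n$, there is an $m$-heavy domain that meets $B(r_n)$ and is within distance $K$ of some domain contained in $B(r_n)$.*

*Proof.* The square has a crossing of constant sign. Let $D_0$ be the domain that contains it. In each of the good cells provided by $G_n$, join a point of the crossing to a pit of that site by a segment.

These pits are at least $6L$ apart, so their domains are distinct. Their domains and all the segments lie in $B(r_n)$. By Lemma 3.3, each segment traces a walk of at most $K$ steps in the adjacency graph, from $D_0$ to the domain of its pit.

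A light domain has at most $m$ neighbours. If all the domains on these walks were light, the walks would have at most $1+m+\dots+m^K\le(m+1)^K$ endpoints. They have at least $\theta2^n$, so one of them visits a heavy domain. ∎

*Proof of Theorem 1.2.* Let $n\ge3$ be minimal with $\theta2^n>(m+1)^K$. Then $r_n\le Cm^C$ and $\mathbb P(G_n)\ge1/2$. By Lemma 3.5, the bounded domains within distance $K$ of a heavy domain have intensity at least $1/(2\pi r_n^2)$.

Let each such domain $D'$ send mass to flags as follows.

- If $D'$ is heavy, it sends unit mass to the flag formed by $D'$ and its outer boundary.
- If $D'$ is light, it sends unit mass to every flag $(\Gamma,D)$ that is the last step of a shortest walk from $D'$ to the set of heavy domains. Here $\Gamma$ is closed, because it bounds a light domain.

Each such $D'$ sends mass at least $1$. Each flag receives at most $1+(m+1)^{K-1}\le(m+1)^K$. By (2.1),
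$$c_{NS}\,\Delta(m)\ge\frac1{2\pi r_n^2\,(m+1)^K}\ge c\,m^{-C}.$$
If $\mu$ has mean $2$, then $\sum_kk^p\mu(k)\ge m^{p-1}\Delta(m)$ for all $m$ and all $p\ge1$. This moment is therefore infinite for large $p$. ∎

Theorem 1.1 needs two percolation statements, both proved in Section 5. An *$r$-circuit around $x$* is a closed curve in $\{y:r<|y-x|<r^3\}$ with nonzero winding number about $x$.

**Proposition 3.6.** *Under $\mathbf A_3$, for all large $r$, there is a positive $r$-circuit around the origin with probability at least $r^{-C}$.*

**Proposition 3.7.** *Under $\mathbf A_3$, all nodal domains are almost surely bounded.*

*Proof of Theorem 1.1(1).* The upper bound is Markov's inequality, since $\mu$ has mean at most $2$ by (2.1). For the lower bound, we may assume by monotonicity that $m$ is large. Take $n$ as in the previous proof and put $r=r_n$. We shall trap the heavy domain of Lemma 3.5 inside two circuits of opposite signs.

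Let $\tau(x)$ be the supremum, over $r$-circuits around $x$, of the minimum of $f$ on the circuit. The function $h=r^{-3}\chi(\cdot/r^3)$ is at least $r^{-3}$ on $B(r^3)$, and $\|h\|_H\le C$ by (2.3). Proposition 3.6 and Lemma 2.1(1), applied with the shift $-h$, give
$$\mathbb P\{\tau(x)\ge r^{-3}\}\ge r^{-C_1}$$
for some constant $C_1$.

Put $N=\lceil r^{2C_1+7}\rceil$ and $x_i=(3ir^3,0)$, and define
$$F:=\sum_{i=1}^N\min\{1,\ r^3\tau(x_i)_+\}.$$
Then $\mathbb EF\ge Nr^{-C_1}$. For $g\in H$, apply Lemma 3.2(2) to points where $|g|$ is maximal on the closures of the discs $B(x_i,r^3)$. This shows that
$$|F(f+g)-F(f)|\le Cr^3\sqrt N\,\|g\|_H .$$
By Lemma 2.1(2), $\mathbb P\{F=0\}\le e^{-cr}$.

Let $\rho=4Nr^3$, and consider three events:

- there is a negative $\rho$-circuit around the origin;
- $F>0$;
- the translate of $G_n$ to $x_i$ occurs for every $i\le N$.

Since $2^n\ge r^c$, they occur together with probability at least
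$$\rho^{-C}-e^{-cr}-98Ne^{-2^n}\ge\tfrac12\rho^{-C}.$$

When they do, some $x_i$ is surrounded by a positive $r$-circuit, and an $m$-heavy domain $D$ meets $B(x_i,r)$. If $D$ is negative, the positive circuit confines it. If $D$ is positive, the negative circuit confines it. In both cases $D\subset B(\rho^3)$, and so $\mathsf c(D)>m$. Hence
$$\pi\rho^6\,c_{NS}\,\mu([m,\infty))\ge\tfrac12\rho^{-C}.$$
As $\rho\le Cm^C$, the bound follows. ∎

*Proof of Theorem 1.1(2).* All domains are bounded, by Proposition 3.7. Let $N=C_0m$, where the large integer $C_0$ is chosen below. Call a positive domain *long* if its diameter is at least $40LN$. Call a long domain *regular* if its closure meets at least $\theta N/2$ very good cells. Put
$$q:=\mathbb P\{0\text{ is very good and }Q_0\text{ meets the closure of a long domain}\}.$$

*Step 1: a lower bound on $q$.* The square $[0,40LN]^2$ has a positive crossing with probability at least $1/2$. It meets $(40N+1)^2$ cells. Apply Proposition 3.4(2) to each of them. For large $C_0$, we find that with probability at least $1/4$, a positive crossing meets at least $\theta N/2$ very good cells. By stationarity,
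$$q\ge c/N.\tag{3.2}$$

*Step 2: regular domains are few.* If the closure of a long domain meets $Q_v$, then the domain meets $O_v$. By Lemma 3.3, at most $K$ domains meet the ring of a good site. So the intensity $I$ of regular domains satisfies, by mass transport,
$$L^2I\cdot\theta N/2\le Kq.\tag{3.3}$$

*Step 3: creating a hole.* Call a site $v$ *punctured* if $f(Lv)\le-1$ and $f\ge1$ on $O_v$. In that case, let $D_v$ be the domain that contains $O_v$.

Suppose the event defining $q$ occurs, with long domain $D$. By (3.1), the site $0$ is punctured for $f+h_0$. Moreover, $f+h_0>0$ on $(D\setminus B(2L))\cup O_0$. This set is connected, and its convex hull contains $D$. So $O_0$ lies in a long domain of $f+h_0$. Since $|W(h_0)|\le A'$ on this event, Lemma 2.1(1) gives
$$\mathbb P\{0\text{ is punctured and }D_0\text{ is long}\}\ge c_1q,\qquad c_1:=e^{-A'-\|h_0\|_H^2/2}.\tag{3.4}$$

*Step 4: counting.* If $D_v=D$, then $B(Lv,2L)$ contains a boundary component of $D$. These discs are disjoint for sites in the same class modulo $5\mathbb Z^2$. Thus a domain $D$ equals $D_v$ for at most $25\,\mathsf c(D)$ punctured sites $v$. By mass transport and (3.3),
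$$\mathbb P\{0\text{ is punctured},\ D_0\text{ is regular},\ \mathsf c(D_0)<m\}\le25mL^2I\le\frac{50K}{\theta C_0}\,q\le\frac{c_1q}2$$
for large $C_0$.

The ring $O_0$ meets the cell $Q_{(2,0)}$. By Proposition 3.4(2), the probability that $0$ is punctured and $D_0$ is long but not regular is at most $3e^{-N}$. Combining these bounds with (3.4), and using mass transport once more, we get
$$25L^2c_{NS}\sum_{k\ge m}k\mu(k)\ \ge\ \mathbb P\{0\text{ is punctured},\ \mathsf c(D_0)\ge m\}\ \ge\ \frac{c_1q}2-3e^{-N}.$$
By (3.2), the right side is at least $c/m$ once $C_0$ is large. Summing over $m$ gives $\sum_kk^2\mu(k)=\infty$. ∎

*Proof of Corollary 1.3.* On the sphere the adjacency graph is a tree. So $\mu_T$ has mean $2-2/\mathcal N_T$, where $\mathcal N_T$ is the number of nodal domains. By [15, 18], $\mathcal N_T\to\infty$ and $\mu_T(k)\to\mu(k)$ in probability. This gives the stated limit. The claims on moments follow from Theorems 1.2 and 1.1(2), because
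$$\sum_kk^p\mu_T(k)\ge m^{p-1}\sum_{k>m}k\mu_T(k),\qquad\sum_kk^2\mu_T(k)=\sum_{m\ge1}\sum_{k\ge m}k\mu_T(k).\qquad∎$$

## 4. Key Properties of Planar Curves

This section is deterministic. We begin with the bound on zeros.

*Proof of Lemma 3.3.* By Jensen's formula, if $F$ is entire, $|F(0)|\ge1$ and $|F|\le A$ on $\{|t|\le2s\}$, then $F$ has at most $\log_2A$ zeros in $\{|t|\le s\}$.

For the segment from $z$ to $x\in Q_v$, take $F(t)=f(z+t(x-z))$ and $s=1$. For the ring, write $z=Lv+2L(\cos\omega,\sin\omega)$, and take
$$F(t)=f\big(Lv+2L(\cos(\omega+t),\sin(\omega+t))\big),\qquad s=\pi.$$
The argument of $f$ stays within $8L$ of $Lv$ in the first case, and within $2e^{2\pi}L<2000L$ in the second. ∎

Next we extract from any long connected set a well-separated set of sites that belongs to a small family. For a compact connected set $X$, let
$$V(X)=\{v:Q_v\cap X\ne\emptyset\}.$$
This set is connected with respect to steps of $\ell^\infty$-length one. In the next two lemmas, connectedness and distance in $\mathbb Z^2$ refer to $\ell^\infty$. Put $\Theta:=128\lambda^2$.

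Following [17, 20], we define *$n$-trees* rooted at $v\in\lambda^n\mathbb Z^2$ recursively. The only $0$-tree is $\{v\}$. An $n$-tree is a union $S_1\cup S_2$, where $S_i$ is an $(n-1)$-tree rooted at some $v_i\in\lambda^{n-1}\mathbb Z^2$ with $|v_i-v|_\infty=i\lambda^n$.

**Lemma 4.1.** *The following statements are true.*

1. *An $n$-tree has $2^n$ sites. Given one of them, the others can be split into groups indexed by $j=1,\dots,n$, where group $j$ consists of $2^{j-1}$ sites at distance at least $\lambda^j/2$ from it.*
2. *There are at most $\Theta^{2^n}$ $n$-trees with a given root.*
3. *Suppose a connected set $V$ has a site within $\lambda^n/2$ of $v\in\lambda^n\mathbb Z^2$, and a site at distance at least $2\lambda^n$ from $v$. Then $V$ contains an $n$-tree rooted at $v$.*

*Proof.* An $n$-tree lies within $\sum_{j\le n}2\lambda^j\le3\lambda^n$ of its root. So $S_1$ and $S_2$ are at distance at least $\lambda^n-6\lambda^{n-1}\ge\lambda^n/2$, which gives (1). There are $8\lambda\cdot16\lambda=\Theta$ choices at each of the $2^n-1$ branchings, which gives (2).

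We prove (3) by induction, the case $n=0$ being clear. By connectedness, $V$ contains sites $u_1,u_2$ with $|u_i-v|_\infty=i\lambda^n$. Round $u_i$ to a site $v_i\in\lambda^{n-1}\mathbb Z^2$. Then
$$|v_i-v|_\infty=i\lambda^n,\qquad|u_i-v_i|_\infty\le\lambda^{n-1}/2,\qquad|u_{3-i}-v_i|_\infty\ge\lambda^n.$$
So the induction hypothesis applies at $v_1$ and at $v_2$. ∎

An *$N$-chain* rooted at $v$ is a set of $N$ sites built from $\{v\}$ by repeatedly adding a site at distance exactly $10$ from the current set.

**Lemma 4.2.** *There are at most $\Theta^N$ $N$-chains with a given root. If $X$ is compact and connected, meets $Q_v$, and has diameter at least $40LN$, then $V(X)$ contains an $N$-chain rooted at $v$.*

*Proof.* A chain is a connected set in a graph of degree $80$. Traversing a spanning tree bounds the number of chains by $80^{2N}\le\Theta^N$.

The set $V(X)$ has $\ell^\infty$-diameter at least $20N$, so it contains a site $u$ at distance at least $10N$ from $v$. Any chain rooted at $v$ with fewer than $N$ sites is at distance at least $10$ from $u$. By connectedness, it can be extended inside $V(X)$. ∎

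The last two lemmas are used to build circuits. For a compact set $X$ and a unit vector $u$, let $I_X(u)$ be the smallest interval containing $\{\langle x,u\rangle:x\in X\}$, and let $w_X(u)$ be its length. Thus $\operatorname{diam}X=\max_uw_X(u)$. Call $X$ *oblong* if
$$\min_uw_X(u)<0.9\operatorname{diam}X .$$

**Lemma 4.3.** *For large $R$, every path of diameter at least $R$ and length at most $R^3$ has an oblong subpath of diameter at least $\sqrt R$.*

*Proof.* Let $X$ be a path of diameter $d$ that is not oblong. By continuity, it splits into two consecutive subpaths $X_1,X_2$ of the same diameter $d'$.

The difference between the midpoints of $I_{X_1}(u)$ and $I_{X_2}(u)$ is a continuous odd function of $u$. So it vanishes for some $u$. For that $u$, one interval contains the other, and hence $0.9d\le w_X(u)\le d'$.

If the lemma fails, we can repeat this splitting for $j=\lfloor\log\sqrt R/\log(10/9)\rfloor$ generations. This gives $2^j$ consecutive subpaths, each of diameter at least $\sqrt R$. Since $\log2/(2\log(10/9))>3$, the total length exceeds $R^3$ for large $R$. This is a contradiction. ∎

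**Lemma 4.4.** *Let $X$ be an oblong path of diameter $d$, and let $J=1600$. There are isometric copies $X_1,\dots,X_J$ of $X$ with the following property. If each $Y_j$ is a path within Hausdorff distance $d/1000$ of $X_j$, then $\bigcup_jY_j$ contains a closed curve in $\{7d\le|x|\le13d\}$ that winds once around the origin.*

*Proof.* Let $u,u'$ be linearly independent unit vectors. Two paths $Y,Y'$ must intersect if
$$I_{Y'}(u)\subset\operatorname{int}I_Y(u)\quad\text{and}\quad I_Y(u')\subset\operatorname{int}I_{Y'}(u').\tag{4.1}$$
Indeed, in the coordinates $(\langle x,u\rangle,\langle x,u'\rangle)$ they cross a rectangle in opposite directions.

Translate $X$ so that $0\in X$. Choose $u,u'$ with $w_X(u)=d$ and $w_X(u')<0.9d$. These vectors are linearly independent. Apply to $X$ the reflection that exchanges $u$ and $u'$. Then translate the image so that its projections on $u$ and $u'$ have the same midpoints as those of $X$. Call the result $X'$.

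The pair $X,X'$ satisfies (4.1), with a margin of at least $0.05d$ at every endpoint. In particular $X$ and $X'$ intersect, so both lie within $2d$ of the origin.

Let $x_1,\dots,x_J$ be equally spaced on $\partial B(10d)$. Consecutive points are less than $0.04d$ apart. Put $X_j=X+x_j$ for odd $j$ and $X_j=X'+x_j$ for even $j$. The margin ensures that cyclically consecutive paths $Y_j$ satisfy (4.1), with the odd-indexed one as $Y$. So they intersect. Since $Y_j\subset B(x_j,3d)$, joining consecutive intersection points along the $Y_j$ gives the required curve. ∎

## 5. Behaviour of the Field Along Long Paths

*Proof of Proposition 3.4.* Let $S$ be an $n$-tree or, under $\mathbf A_3$, an $N$-chain. Its sites are at mutual distance at least $10$. Let $Z$ be the set of its $M|S|$ sample points.

*Choice of $M$ and $L$.* We claim that $\Lambda_{r_0}(Z)\le\Lambda_*$ for a constant $\Lambda_*$ independent of $M$ and $S$, provided $L$ is large in terms of $M$. For chains this is Lemma 3.2(2). For trees, Lemma 4.1(1) and $\lambda^a\ge4$ bound the sum in Lemma 3.2(1) by
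$$1+M(L/M)^{-a}+M\sum_{j\ge1}2^{j-1}(L\lambda^j/4)^{-a}\le2 .$$
This proves the claim. Fix $M$ with $p_0^2M/(8\Lambda_*)\ge\log(e\Theta)$, and then fix such an $L$.

Define
$$\varphi_z:=\min\Big\{1,\ \big(\min\{-f(z),\ \min_{\partial B(z,r_0)}f\}-1\big)_+\Big\}.$$
Then $\mathbb E\varphi_z\ge p_0$, and $\varphi_z>0$ only if $z$ is a pit. By Cauchy–Schwarz, $\sum_{z\in Z}\varphi_z$ satisfies the hypothesis of Lemma 2.1(2) with $\sigma^2=M|S|\Lambda_*$. So, outside an event of probability $(e\Theta)^{-|S|}$, this sum is at least $p_0M|S|/2$. In that case at least $2\theta|S|$ sites of $S$ have a pit among their sample points.

*Choice of $A$.* Let $t=2000L$. By Lemmas 3.2 and 4.1(1), $\Lambda_t(LS)$ is bounded uniformly in $S$. So Lemma 2.1(2) gives a constant $C_2$ such that
$$\mathbb P\Big\{\sum_{v\in S}\|f\|_{Lv,t}>C_2|S|\Big\}\le(e\Theta)^{-|S|}.$$
Take $A\ge\max\{2,C_2/\theta\}$. Outside this event, at most $\theta|S|$ sites have $\|f\|_{Lv,t}>A$. Therefore
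$$\mathbb P\{S\text{ has fewer than }\theta|S|\text{ good sites}\}\le2(e\Theta)^{-|S|}.\tag{5.1}$$

*Statement 1.* Let $X$ be a crossing of the square. By Lemma 4.1(3), $V(X)$ contains an $n$-tree rooted at one of the $49$ sites of $\lambda^n\mathbb Z^2\cap[-3\lambda^n,3\lambda^n]^2$. Now take a union bound, using Lemma 4.1(2) and (5.1).

*Statement 2.* The function $u_{h_0}$ is bounded. For $g\in H$, the function
$$x\mapsto\langle h_0(\cdot-x),g\rangle_H=\int\overline{u_{h_0}}\,u_g\,e^{i\langle x,\xi\rangle}\,d\nu$$
therefore lies in $H$ and has norm at most $C\|g\|_H$. By Lemma 3.2(2), $\sum_{v\in S}\langle h_v,g\rangle_H^2\le C\|g\|_H^2$. Hence $\sum_{v\in S}|W(h_v)|$ satisfies the hypothesis of Lemma 2.1(2) with $\sigma^2=C|S|$.

Arguing as for $A$, we can choose $A'$ so that, outside an event of probability $(e\Theta)^{-|S|}$, at most $\theta|S|/2$ sites of $S$ have $|W(h_v)|>A'$. Combine this with (5.1), and take a union bound using Lemma 4.2. ∎

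The two percolation statements rely on a weak form of positive association. It is proved in Section 6.

**Lemma 5.1.** *Suppose $\mathbf A_3$ holds. For each $J$ there are $c_J,C_J>0$ with the following property. Let $E_1,\dots,E_J$ be as in Lemma 2.2, with $\mathbb P\{f\in E_j\}\ge p$ for all $j$. Then*
$$\mathbb P\Big\{f\in\bigcap_jE_j\Big\}\ge c_J\,p^{C_J}.$$

*Proof of Proposition 3.6.* Let $R=r^2$. By Markov's inequality, with probability at least $1/4$ the square $[0,R]^2$ has a positive crossing and contains nodal length at most $R^3-4R$.

On this event, consider the outer boundary of a crossing component of $\{f>0\}\cap[0,R]^2$. It is a path in $\{f\ge0\}$ of diameter at least $R$ and length at most $R^3$. By Lemma 4.3, it has an oblong subpath with diameter in $[\sqrt R,2R]$.

To such a path assign a *type*. The type consists of the power $s$ of $2$ with $s\le\operatorname{diam}<2s$, together with the set of squares of the grid of mesh $10^{-4}s$ that the path meets. There are at most $CR^2$ types. Fix one oblong representative $X$ of each type.

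Let $E(X)$ be the event that some positive path lies at Hausdorff distance less than $\operatorname{diam}X/1000$ from $X$. This event is open and increasing. Two paths of the same type are within distance $2\cdot10^{-4}s$. Also, a path in $\{f\ge0\}$ becomes positive after flowing along $\nabla f$ for an arbitrarily short time. So the union of the events $E(X)$ has probability at least $1/4$, and some representative satisfies $\mathbb P(E(X))\ge cR^{-2}$.

The law of $f$ is invariant under isometries. By Lemma 5.1, the events $E(X_1),\dots,E(X_J)$ for the copies in Lemma 4.4 occur together with probability at least $cR^{-C}$. They produce a positive closed curve in $\{7r\le|x|\le26r^2\}$ that winds around the origin. For large $r$ this is an $r$-circuit. ∎

*Proof of Proposition 3.7.* We follow Zhang's argument. Suppose the statement fails. By ergodicity, sign symmetry and Theorem 2.3, there is almost surely exactly one unbounded domain of each sign.

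Number the sides of $[-n,n]^2$ cyclically from $1$ to $4$. Let $E_j$ be the event that, for every integer $R>2n$, a positive path joins side $j$ to $\partial B(R)$ without entering $(-n,n)^2$. These events are admissible and have equal probabilities. Their union has probability tending to $1$ as $n\to\infty$. Lemma 5.1, applied to their complements, shows that $\mathbb P(E_j)\to1$.

So, for large $n$, with positive probability $E_1$ and $E_3$ hold for $f$, while $E_2$ and $E_4$ hold for $-f$. The field has finitely many zeros on the boundary of the square. Hence the four paths can be started at points $y_1,\dots,y_4$ that do not depend on $R$.

By uniqueness, a positive path joins $y_1$ to $y_3$, and a negative path joins $y_2$ to $y_4$. Take $R$ so large that both lie in $B(R)$, and stop the four outgoing paths when they first reach $\partial B(R)$. They cross the region between the square and the circle with alternating signs, so their endpoints alternate on the circle.

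We now have a positive path and a negative path in the closed disc that join alternating pairs of boundary points. They must intersect, which is impossible. ∎

## 6. Completing the Proofs

*Proof of Lemma 3.1.* A real radial $u\in L^2(\nu)$ defines
$$h(x)=\int u(\xi)\,J_0(|x||\xi|)\,d\nu\in H,$$
where $J_0$ is the Bessel function. By $\mathbf A_2$, $\nu$ is not concentrated at the origin.

If $\nu$ is carried by a circle of radius $s$, choose $r_0$ with $J_0(r_0s)<0$ and take $u=-1$. Otherwise, choose $r_0$ such that $1$ and $J_0(r_0|\xi|)$ are linearly independent in $L^2(\nu)$. In both cases there is a $u$ with $h(0)<0$ and $h>0$ on $\partial B(r_0)$.

For large $t$, the field $f+th$ satisfies the two required inequalities with positive probability. By the Cameron–Martin formula, so does $f$. ∎

*Proof of Lemma 3.2.* For (1), choose for each $z\in S$ a point $w_z$ at which $\|h\|_{z,t}$ is attained. The functions $e^{i\langle w_z,\cdot\rangle}$ have Gram matrix $\big(\kappa(w_z-\overline{w_{z'}})\big)_{z,z'}$ in $L^2(\nu)$. So $\sum_z|h(w_z)|^2$ is at most $\|h\|_H^2$ times the norm of this matrix. The norm is at most the largest absolute row sum, and $\mathbf A_2$ gives the claim.

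For (2), Plancherel's theorem and $\mathbf A_3$ give, for $|y|\le t+1$,
$$\int_{\mathbb R^2}|h(x+iy)|^2\,dx=(2\pi)^2\int|u_h|^2e^{-2\langle y,\xi\rangle}\varrho^2\,d\xi\le C_t\|h\|_H^2 .$$
Since $|h|^2$ is subharmonic, $\|h\|_{z,t}^2$ is at most a constant times the integral of $|h|^2$ over the complex ball of radius $t+1$ about $z$. For $z\in S$, the overlap of these balls is bounded in terms of $t$. Summing over $S$ completes the proof. ∎

*Proof of Lemma 5.1.* We use the decomposition (2.2). The first step is to show that every $h\in H_2$ has a majorant $h^*\in H_1$ with
$$|h|\le h^*,\qquad\|h^*\|_{H_1}\le C_3\|h\|_{H_2}.\tag{6.1}$$
For $z\in\mathbb Z^2$, put $b_z=\sup_{B(z,1)}|h|$. By Lemma 3.2(2), $\sum_zb_z^2\le C\|h\|_{H_2}^2$. Let $h^*=\sum_zb_z\,\chi(\cdot-z)$. Then $|h|\le h^*$. Since $\chi$ is a Schwartz function, $\|h^*\|_{L^2}^2\le C\sum_zb_z^2$. Now (2.3) gives (6.1).

We may assume $0<p\le1$. Put $q_j(g)=\mathbb P\{f_1+g\in E_j\}$. Since $\mathbb Eq_j(f_2)\ge p$, the set $U_j=\{g:q_j(g)\ge p/2\}$ contains $f_2$ with probability at least $p/2$. Let
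$$t=\sqrt{2\log(1/p)}+\sqrt{2\log J}.$$
We have $\Phi(-s)\le\frac12e^{-s^2/2}$ for $s\ge0$. So Lemma 2.1(3), applied to $f_2$, shows that with probability at least $1-1/(2J)$ we can write $f_2=g+h$ with $g\in U_j$ and $\|h\|_{H_2}\le t$.

Suppose $E_j$ is increasing. By (6.1) and Lemma 2.1(1), applied to $f_1$,
$$q_j(g+h)\ge\mathbb P\{f_1-h^*+g\in E_j\}\ge(p/2)^2e^{-C_3^2t^2}.$$
If $E_j$ is decreasing, the same bound holds with $+h^*$ in place of $-h^*$.

With probability at least $1/2$, this bound on $q_j(f_2)$ holds for all $j$ at once. The covariance of $f_1$ is nonnegative, so Lemma 2.2 applies conditionally on $f_2$. It gives
$$\mathbb P\Big\{f\in\bigcap_jE_j\Big\}\ge\frac12\Big[(p/2)^2e^{-C_3^2t^2}\Big]^J\ge c_J\,p^{C_J}.\qquad∎$$

## 7. Discussion

The proof of Theorem 1.2 only shows that a long path is within graph distance $K$ of many small domains. This is why its exponent is not explicit. Under $\mathbf A_3$, the shift $h_0$ attaches a hole directly to the domain of the path, and the number of holes becomes linear in the diameter. Since $h_0$ is nonnegative outside a fixed disc, it cannot break the path elsewhere.

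Band-limited fields with $\alpha>0$ have no low frequencies. For them, neither $h_0$ nor the majorants in (6.1) are available. However, Lemma 3.5 does not use $\mathbf A_3$. The main missing input for Theorem 1.1(1) in the monochromatic case is therefore a polynomial lower bound on the probability of circuits.

The gap between the range $2\le\gamma\le3$ and the conjectured value $187/91$ also remains. Our proof of Theorem 1.1(2) uses only the fact that a crossing of an $R$-square meets order $R$ cells. The percolation model predicts that a crossing domain has area about $R^{91/48}$, with a comparable number of holes. Lower bounds on this area are a natural route to a better exponent.
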